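\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\title{\normalsize\textbf{One-dimensional two-velocity hydrodynamics with the
exact quantum thermal pressure: global solutions and relaxation to the Gibbs
state}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a system of one-dimensional two-velocity hydrodynamics with
self-diffusion and viscosity in which the pressure is obtained from the exact
quantum free energy at a given density. No expansion in $\hbar$ and no Gaussian
assumption is used, and the quantum Gibbs density is stationary for every
potential. On a ring, at any positive temperature and for any Lipschitz
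potential, we prove that the system has a global weak solution for every initial
state of finite free energy. This solution loses all zeros of the density in a
finite time, becomes strong, and converges exponentially to the Gibbs density,
although there is no friction in the equations. Below an explicit free energy
threshold, zeros never occur and the weak solution is unique. The proof rests on
a new inequality for the nonlocal pressure, which we derive in imaginary time.

\textbf{Key words}: quantum thermal fluctuations, self-diffusion, drift and
diffusion velocities, local Gibbs state, quantum Navier--Stokes equations,
relaxation
\end{abstract}

\section*{\small 1. Introduction}

Quantum and thermal fluctuations do not contribute additively to the pressure of
a fluid. Golubjeva, Sukhanov, and Bar'yakhtar [1] proposed to describe their joint
action by extending Nelson's stochastic mechanics [2] to finite temperatures.
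For the drift velocity $v$ and the diffusion velocity $u=-D\,\D_q\ln\rho$, they
obtained the system
\begin{equation}\label{old}
\D_tu+\D_q\bigl(u(u+v)\bigr)=0,\qquad
\D_tv+v\,\D_qv=-\D_qU+\Xi_T\,u\,\D_qu .
\end{equation}
Here $\hbar=m=k_B=1$, $D=\Upsilon/2$, $\Upsilon=\coth(\omega/2T)$, and
$\Xi_T=2\Upsilon^2-1$. They named the inclusion of viscosity as the next problem.
The use of \eqref{old} to describe relaxation was later studied numerically [3].

System \eqref{old} is derived for Gaussian states and contains an oscillator
frequency $\omega$. It also fails to keep the thermal state of that oscillator at
rest. In this state $u=\omega q$, so stationarity in the first equation requires
$v=-\omega q$. The second equation then gives $\Xi_T=2$, which holds at only one
temperature.

The pressure can instead be found by minimizing the quantum free energy at a
given density. This is the principle of thermal density functional theory [4]
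and of the moment closure of Degond and Ringhofer [5]. It leads to an isothermal
quantum Euler system [6] and to viscous corrections to it [7]. The resulting
pressure is an implicit and nonlocal functional of the density. Rigorous results
for this closure concern the static problem [8], [9], the kinetic equation [10],
and the overdamped equation [11], [12]. The extensive existence theory for viscous
quantum fluids [13]--[17] uses a local replacement, namely, the Bohm term plus a
function of the density. Exponential relaxation of large weak solutions of such
local models was obtained in [18] in the presence of a drag force. We know of no
global existence theorem for a Navier--Stokes system with the nonlocal pressure
itself.

In this paper, we combine the exact pressure with the self-diffusion of [1] and
with the viscosity coefficient $D\rho$ suggested there. We first establish the
properties of the pressure (Secs.~2--4). We then write the system and state the
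main theorem (Sec.~5). As a result, we obtain global solutions for initial states
of arbitrary size, including states with zeros of the density (Sec.~6), and prove
their exponential relaxation to the exact quantum Gibbs density (Sec.~7).

\section*{\small 2. Free energy at a given density as the source of pressure}

We consider a spinless particle on a ring at a temperature $T=1/\beta>0$. We set
$\hbar$, $k_B$, the mass, and the length of the ring equal to one. A prime denotes
$\D_q$, an integral without limits is taken over the ring, and $\|\cdot\|$ is the
$L^2$ norm. The periodic Sobolev space $H^1$ is an algebra of continuous functions,
and its elements act as multipliers on the dual space $H^{-1}$. The letters $C$
and $c$ denote positive constants that may change from line to line. We put
\[
R=\sqrt\rho,\qquad w=\rho'/\rho,\qquad
\R=\Bigl\{\rho\ge0:\ R\in H^1,\ \int\rho=1\Bigr\},
\]
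and let $\R_+$ be the set of strictly positive elements of $\R$, with the $H^1$
topology.

For a density operator $\gamma=\sum_j\lambda_j|\phi_j\rangle\langle\phi_j|$, let
\[
\rho_\gamma=\sum_j\lambda_j|\phi_j|^2,\quad
\tau_\gamma=\sum_j\lambda_j|\phi_j'|^2,\quad
\Phi(\gamma)=\frac12\int\tau_\gamma+T\Tr\gamma\ln\gamma .
\]
We recall some standard facts. The Cauchy--Schwarz inequality gives
$|(\sqrt{\rho_\gamma})'|^2\le\tau_\gamma$. The Gibbs variational principle for the
operator $-\frac14\D_q^2$ gives $\Phi(\gamma)\ge\frac14\int\tau_\gamma-C$. Every
set $\{\int\tau_\gamma\le C\}$ is compact in the trace norm. On such a set,
$\int\tau_\gamma$ is lower semicontinuous, and the entropy is continuous because
$\Tr\exp(s\D_q^2)<\infty$ for all $s>0$ [19]. Finally, $\Phi$ is strictly convex.

It follows that for $\rho\in\R$, the minimum
\begin{equation}\label{F}
F[\rho]=\min\{\Phi(\gamma):\ \rho_\gamma=\rho\}
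\end{equation}
is attained at a unique operator $\gamma[\rho]$. The functional $F$ is convex.
Using the pure state $|R\rangle\langle R|$ as a trial operator, we find
\begin{equation}\label{Fb}
\frac14\|R'\|^2-C\le F[\rho]\le\frac12\|R'\|^2 .
\end{equation}
We call the quantity
\begin{equation}\label{p}
p[\rho]=\tau_{\gamma[\rho]}-R'^2\ge0
\end{equation}
the thermal pressure. It satisfies $\int p\le4F+C$. It vanishes almost everywhere
on the set $\{\rho=0\}$, because all the $\phi_j$ with $\lambda_j>0$ vanish there.

We need $p$ to be continuous even at densities that have zeros.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\rho_n,\rho\in\R$. If $R_n\to R$ weakly in
$H^1$, then $F[\rho]\le\liminf F[\rho_n]$. If the convergence is strong, then
$F[\rho_n]\to F[\rho]$ and $p[\rho_n]\to p[\rho]$ in $L^1$.}

\medskip
\noindent\emph{Proof.} The operators $\gamma_n=\gamma[\rho_n]$ have bounded kinetic
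energies, and each of their limit points has the density $\rho$. This proves the
first assertion.

Now let the convergence be strong, and put $\gamma=\gamma[\rho]$. We take a smooth
function $\vartheta$ equal to $0$ on $[0,1]$ and to $\pi/2$ on $[2,\infty)$. For
$\eta>0$, we set
\[
\vartheta_\eta=\vartheta(R/\eta),\qquad
a_n=\frac{R_n}{R}\sin\vartheta_\eta,\qquad b_n=R_n\cos\vartheta_\eta ,
\]
with $a_n=0$ where $R\le\eta$. The operator
$a_n\gamma a_n+|b_n\rangle\langle b_n|$ has the density $\rho_n$. In $H^1$, we have
$a_n\to a=\sin\vartheta_\eta$ and $b_n\to b=R\cos\vartheta_\eta$. Hence
\[
\limsup F[\rho_n]\le\Phi(\gamma^\eta),\qquad
\gamma^\eta=a\gamma a+|b\rangle\langle b| .
\]
Direct calculation gives
\[
\tau_{\gamma^\eta}=a^2p+R'^2+R^2(\vartheta_\eta')^2
\le\tau_\gamma+CR'^2\,\mathbf 1_{\{\eta\le R\le2\eta\}} .
\]
As $\eta\to0$, the integral of the last term tends to zero, and
$\gamma^\eta\to\gamma$ in the trace norm. Thus $F[\rho_n]\to F[\rho]$.

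By uniqueness of the minimizer, $\gamma_n\to\gamma$ in the trace norm. The
entropies converge, and therefore so do the kinetic energies. The kernels
$\sqrt{\gamma_n}(q,z)$ converge in $L^2$. Their $q$-derivatives converge weakly,
and the squared norms of these derivatives are $\int\tau_{\gamma_n}$, so the
derivatives converge strongly. Since
$\tau_\gamma(q)=\int|\D_q\sqrt\gamma(q,z)|^2dz$, we obtain
$\tau_{\gamma_n}\to\tau_\gamma$ in $L^1$. $\square$

\section*{\small 3. Local Gibbs states in the hydrodynamic form}

For a real $A\in H^{-1}$, we have
$|\langle A,|f|^2\rangle|\le C\|A\|_{H^{-1}}\|f\|_{H^1}^{3/2}\|f\|^{1/2}$.
The operator $H_A=-\frac12\D_q^2+A$ is thus defined as a form sum with the form
domain $H^1$. Let $E_0\le E_1\le\dots$ be its eigenvalues, $\phi_j$ its real
orthonormal eigenfunctions, and $k_s(q,z)$ the kernel of $e^{-sH_A}$. We put
\[
\Omega(A)=-T\ln\Tr e^{-\beta H_A},\quad
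\lambda_j=e^{\beta(\Omega(A)-E_j)},\quad \rho_A=\sum_j\lambda_j\phi_j^2 .
\]
The Gibbs principle states that
\begin{equation}\label{gibbs}
\Omega(A)\le F[\rho]+\langle A,\rho\rangle\qquad(\rho\in\R),
\end{equation}
with equality for $\rho=\rho_A$, and that $\gamma[\rho_A]$ is the Gibbs operator of
$H_A$.

The existence of the potential in the next lemma is known [8], [9]. We include its
short proof because we also need bounds and smooth dependence on the density.

\medskip
\noindent\textbf{Lemma 2.} \emph{For every $\rho\in\R_+$, there is a unique
$A=A[\rho]\in H^{-1}$ such that $\gamma[\rho]=e^{-\beta H_A}$. The maps $F$, $A$,
and $p$ are smooth from $\R_+$ into $\mathbb R$, $H^{-1}$, and $H^1$,
respectively, and $dF=-A$. The pressure is bounded in $H^1$ whenever
$\|\rho\|_{H^1}$ and $\max(1/\rho)$ are bounded. Moreover,
\begin{equation}\label{AY}
A=\frac{R''}{2R}-Y,\qquad \rho Y'=p',
\end{equation}
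where $Y\in H^1$ depends continuously on $\rho$.}

\medskip
\noindent\emph{Proof.} The resolvent of $H_A$ is analytic in $A$ as an operator
from $H^{-1}$ to $H^1$ [20]. By the Cauchy formula, $e^{-sH_A}:H^{-1}\to H^1$ is
analytic in $(s,A)$ for $s>0$. It is bounded when $A$ is bounded and $s$ stays in
a compact set. We write this operator as a product of two factors $e^{-sH_A/2}$
with the trace-class embedding $H^1\subset H^{-1}$ between them. This shows that
the same properties hold in the trace norm. The diagonal of a trace-class operator
from $H^{-1}$ to $H^1$ is an absolutely convergent sum of products of $H^1$
functions. Hence $k_s(q,q)$ has these properties as an element of $H^1$.

In particular, $\Omega$ is analytic and $d\Omega(A)=\rho_A$. For smooth $B$ and
$B_0=B-\langle B,\rho_A\rangle$, second-order perturbation theory gives
\[
-d^2\Omega(B,B)=\sum_{i,j}\frac{\lambda_i-\lambda_j}{E_j-E_i}\,
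\langle B_0,\phi_i\phi_j\rangle^2 ,
\]
where the quotient equals $\beta\lambda_i$ if $E_i=E_j$. For fixed $i$, the
quotient is at least $c_i/(1+E_j-E_0)$. The sum over $j$ is therefore at least
$c_i\|\phi_iB_0\|_{H^{-1}}^2$, with a new $c_i>0$.

The eigenfunctions span a dense subspace of $H^1$. By compactness of the ring,
finitely many of them, $\phi_0,\dots,\phi_n$, have no common zero. Thus
$\rho_A>0$, and the identity
$B_0=\sum_{i\le n}\phi_i(\phi_0^2+\dots+\phi_n^2)^{-1}\phi_iB_0$ gives
\[
-d^2\Omega(B,B)\ge c\|B\|^2_{H^{-1}/\mathbb R}.
\]
This inequality extends to all $B\in H^{-1}$ by continuity. By strict concavity
and the inverse function theorem, $A\mapsto\rho_A$ is a diffeomorphism of
$H^{-1}/\mathbb R$ onto an open subset of $\R_+$.

To show that it is onto, we fix $\rho\in\R_+$ and apply \eqref{gibbs} to the
densities $\rho+\sigma$ with $\int\sigma=0$ and $\|\sigma\|_{H^1}\le c$. With
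\eqref{Fb}, this gives
\[
\Omega(A)-\langle A,\rho\rangle\le C-c\|A\|_{H^{-1}/\mathbb R},
\]
where the constants depend only on bounds for $\|\rho\|_{H^1}$ and $1/\rho$. The
concave function on the left attains its maximum, and $\rho_A=\rho$ at that point.
The maximum is at least $\Omega(0)$, which bounds $A$ modulo constants. We fix the
constant by the condition $\Omega(A)=0$; then $A$ is bounded in $H^{-1}$. Equality
in \eqref{gibbs} shows that $F$ is smooth and $dF=-A$.

We now turn to the pressure. The function
$W=\sum_j\lambda_jE_j\phi_j^2=-\D_sk_s(q,q)|_{s=\beta}$ is an element of $H^1$ that
is smooth in $A$ and bounded for bounded $A$. For smooth $A$, the equations
$\phi_j''=2(A-E_j)\phi_j$ give
\[
\rho''=2\tau+4(A\rho-W),\qquad \tau'=2(A\rho'-W').
\]
Since $\rho p=\rho\tau-\rho'^2/4$, we obtain
\begin{equation}\label{pW}
(\rho p)'=2(W\rho'-\rho W'),\qquad
\int p=2\int W-2\langle A,\rho\rangle-\|R'\|^2 .
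\end{equation}
These relations determine $p$ as a smooth $H^1$-valued function of $A$ with the
stated bound. The equation for $\rho''$ is the first formula in \eqref{AY} with
$Y=(p/2-W)/\rho$. The first relation in \eqref{pW} then gives $\rho Y'=p'$. All
these identities extend to $A\in H^{-1}$ by approximation and Lemma~1. $\square$

\medskip
The splitting \eqref{AY} is a thermal version of the Bohm and Pauli potentials of
density functional theory [21]. For $R\in H^2$, we define the total pressure
\begin{equation}\label{Pi}
\Pi[\rho]=p+\frac12(R'^2-RR''),\qquad\text{i.e.,}\quad
\Pi=p-\frac14\rho w'\ \text{ where }\rho>0 .
\end{equation}
For $\rho\in\R_+\cap H^2$, formula \eqref{AY} gives
\begin{equation}\label{force}
\Pi'=-\rho A' .
\end{equation}

This choice of pressure is forced by equilibrium. Suppose that an internal force
depends only on $\rho$ and keeps the Gibbs density $\rho_U$ at rest for every
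potential $U$. At $\rho=\rho_U$, it must equal $\rho U'$, which is $-\Pi'$ by
\eqref{force}.

The effective temperature of [1] is also recovered. If we evaluate \eqref{p} and
\eqref{Pi} on the Gibbs operator of an oscillator on the line, then Mehler's
formula gives $p=\rho\,\omega/\sinh\beta\omega$ and
$w'=-2\omega\tanh(\beta\omega/2)$. Hence
\[
\Pi=\rho\,\frac\omega2\coth\frac{\omega}{2T}.
\]

\section*{\small 4. Dissipation of the free energy by self-diffusion}

If the density spreads according to $\D_t\rho=\rho''$, then the free energy
decreases at the rate
\begin{equation}\label{I}
I[\rho]=-\int w'\,\Pi=\frac14\int\rho w'^2-\int p\,w' .
\end{equation}
Near a deep minimum of the density, the two terms on the right can be of the same
order. The second one therefore cannot be treated as a small correction. We show
that $I$ nevertheless controls the Bohm term and the thermal pressure separately.

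\medskip
\noindent\textbf{Lemma 3.} \emph{For every $\rho\in\R_+\cap H^2$,}
\begin{equation}\label{key}
\int\rho w'^2\le64\,(I[\rho]+\pi^2T^2),\qquad
\int\frac{p^2}{\rho}\le\frac94\,(I[\rho]+\pi^2T^2).
\end{equation}

\noindent\emph{Proof.} We first assume that $A=A[\rho]$ is smooth. Then $k_s$ is
smooth and positive, and $I=\int\rho A''$ by \eqref{force}. For $0<s<\beta$ and a
point $z$ of the ring, we introduce the following functions of $q$:
\[
a=\ln k_s(q,z),\qquad b=\ln k_{\beta-s}(q,z),
\]
\[
r=e^{a+b},\qquad g=a'+b',\qquad h=a'-b' .
\]
The semigroup property gives $\int r\,dz=\rho(q)$ for every $s$. The heat equation
gives
\[
\D_sa=\tfrac12(a''+a'^2)-A,\qquad -\D_sb=\tfrac12(b''+b'^2)-A .
\]
Consequently,
\[
r'=rg,\qquad \D_sr=\tfrac12(rh)',\qquad
\D_sh'=\tfrac12g'''+\tfrac14(g^2+h^2)''-2A'' .
\]
We differentiate $\int rh'\,dq$ with respect to $s$ and integrate by parts. The
terms containing $gg''$ and $hh''$ cancel. After integration over $z$, we obtain
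\begin{equation}\label{bridge}
\frac{d}{ds}\iint rh'=\frac12\iint r(g'^2+h'^2)-2I .
\end{equation}
This is a version with a potential of the formula for the second derivative of
the entropy along a Schr\"odinger bridge [22], [23].

We multiply \eqref{bridge} by $\chi^2$, where $\chi\in C_c^\infty(0,\beta)$ and
$\int_0^\beta\chi^2ds=1$, and integrate by parts in $s$. Using
$2|\chi\chi_sh'|\le\frac12\chi^2h'^2+2\chi_s^2$ and $\iint r=1$, we find
\[
\int_0^\beta\chi^2\iint rg'^2\,ds\le4I+4\int_0^\beta\chi_s^2\,ds .
\]
The infimum of the last integral is $\pi^2T^2$. Therefore,
\begin{equation}\label{infs}
\inf_s\iint rg'^2\le4(I+\pi^2T^2).
\end{equation}
Integration by parts also gives $\int rg^4dq=-3\int rg^2g'dq$. The Cauchy--Schwarz
inequality then yields the Bernis-type inequality (cf.\ [16])
\begin{equation}\label{bernis}
\int rg^4\,dq\le9\int rg'^2\,dq .
\end{equation}

For fixed $s$ and $q$, let $\mathsf M$ and $\Var$ denote the mean and the variance
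with respect to the probability measure $r\,dz/\rho$. Differentiating
$\rho=\int r\,dz$ twice, we obtain
\[
w=\mathsf Mg,\qquad w'=\mathsf Mg'+\Var g .
\]
Furthermore,
\[
\tau=\int k_s'\,k_{\beta-s}'\,dz=\frac\rho4\,\mathsf M(g^2-h^2),
\qquad\text{so that}\quad 0\le\frac p\rho\le\frac14\Var g .
\]
Since $(\Var g)^2\le\mathsf Mg^4$, inequality \eqref{bernis} gives, for every $s$,
\[
\int\rho w'^2\le16\iint rg'^2,\qquad
\int\frac{p^2}\rho\le\frac9{16}\iint rg'^2 .
\]
Together with \eqref{infs}, this proves \eqref{key} for smooth $A$.

For a general $\rho\in\R_+\cap H^2$, formula \eqref{AY} shows that $A\in L^2$. We
approximate it in $L^2$ by smooth potentials $A_n$ with $\Omega(A_n)=0$. Then
$\rho_n$, $p_n$, and $Y_n$ converge in $H^1$, and $R_n''=2(A_n+Y_n)R_n$ converges
in $L^2$. We can therefore pass to the limit in \eqref{key}. $\square$

\medskip
Since $R''=R(w'/2+w^2/4)$, inequality \eqref{bernis} with $r=\rho$ also gives
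\begin{equation}\label{R2}
\|R''\|\le\tfrac54\|Rw'\| .
\end{equation}

\section*{\small 5. Two-velocity model with the exact pressure and viscosity}

Let $D>0$ be the self-diffusion coefficient. Its value is arbitrary, so the
temperature-dependent value used in [1] is allowed. We take the viscosity
coefficient $D\rho$ proposed there, which gives the stress $2D\rho V'$, where $V$
is the total velocity. We thus arrive at the system
\begin{equation}\label{sys}
\begin{cases}
\D_t\rho+(\rho V)'=0,\\[1mm]
\D_t(\rho V)+\bigl(\rho V^2+\Pi[\rho]-2D\rho V'\bigr)'=-\rho U' .
\end{cases}
\end{equation}
Without the viscous term, this is the isothermal quantum Euler system [6]. If the
thermal pressure $p$ is also omitted, it is the hydrodynamic form of the
Schr\"odinger equation.

We put $u=-Dw$, $v=V-u$, and $d/dt=\D_t+V\D_q$. The first equation in \eqref{sys}
becomes the Fokker--Planck equation $\D_t\rho+(\rho v)'=D\rho''$. Since
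$\rho\,dw/dt=-(\rho V')'$, the system takes the two-velocity form
\begin{equation}\label{two}
\begin{cases}
\D_tu+\bigl(u(u+v)\bigr)'=D(u+v)'',\\[1mm]
\rho\dfrac{dv}{dt}=-\rho U'-p[\rho]'+D(\rho v')'
+\Bigl(D-\dfrac1{4D}\Bigr)(\rho u')' .
\end{cases}
\end{equation}
The upper equation is Eq.~(38) of [1], with its second derivatives retained. The
lower equation replaces the lower equation of \eqref{old} and contains no
oscillator frequency in the pressure.

We introduce the free energies
\[
\F[\rho]=F[\rho]+\int\rho U,\qquad \E=\frac12\int\rho V^2+\F[\rho].
\]
The minimum of $\F$ is $\F_*=\Omega(U)$, attained at the Gibbs density
$\rho_*=\rho_U$. Let $\Omega_z$ be the equilibrium free energy of $H_U$ with a
Dirichlet condition at the point $z$, and put $\F_c=\inf_z\Omega_z$.

A pair $(\rho,V)$ is called a \emph{weak solution} if the following conditions
hold. Here and below, the first space in a symbol such as $L^\infty H^1$ refers to
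time.
\begin{itemize}
\item The density is continuous, $\rho(t)\in\R$, and
$R\in L^\infty H^1\cap L^2_{\rm loc}H^2$.
\item The functions $V$ and $V'$ are locally integrable on $\Oo=\{\rho>0\}$. After
extension by zero, $RV\in L^\infty L^2$ and $RV',\,p/R\in L^2_{\rm loc}L^2$.
\item System \eqref{sys} holds in the sense of distributions on the entire ring.
The momentum $\rho V$ is weakly continuous in time, and $\rho$ and $\rho V$ take
their initial values.
\item For all $t\ge0$, we have $\E(t)+2D\int_0^t\!\int\rho V'^2\le\E(0)$.
\end{itemize}
If $U$ is constant, we work in the uniformly moving frame in which the initial
momentum $\int\rho_0V_0$ is zero.

\medskip
\noindent\textbf{Theorem.} \emph{Let $T>0$ and $D>0$, and let $U$ be a Lipschitz
function on the ring. Let $\rho_0\in\R$ and $\sqrt{\rho_0}\,V_0\in L^2$.}

\emph{1. System \eqref{sys} has a weak solution with these initial data for all
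$t\ge0$.}

\emph{2. This solution can be chosen so that for $t\ge t_*$,
\begin{equation}\label{decay}
\rho\ge\frac12\min\rho_*,\qquad
\|\rho-\rho_*\|_{H^1}+\|V\|\le Ce^{-\kappa t},
\end{equation}
and $u,v\in L^\infty H^1\cap L^2_{\rm loc}H^2$ on $[t_*,\infty)$. The rate
$\kappa>0$ depends only on $T$, $D$, and $U$. The constants $t_*$ and $C$ depend
in addition only on an upper bound for $\E(0)$.}

\emph{3. Two weak solutions with the same data coincide as long as one of them has
a positive density. We have $\F_c>\F_*$. If $\E(0)<\F_c$, then the density never
vanishes, and the weak solution is unique.}

\medskip
Before the proof, we note that the free energy controls the distance to
equilibrium:
\begin{equation}\label{dist}
\F[\rho]-\F_*\ge c\min(d,d^2),\qquad d=\|\rho-\rho_*\|_{H^1}.
\end{equation}
Indeed, \eqref{gibbs} and Taylor's formula give, for small $B\in H^{-1}$,
\[
\F[\rho]\ge\Omega(U+B)-\langle B,\rho\rangle
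\ge\F_*+\langle B,\rho_*-\rho\rangle-C\|B\|_{H^{-1}}^2 .
\]
It remains to choose $B$ with
$\langle B,\rho_*-\rho\rangle=d\|B\|_{H^{-1}}$ and with the norm equal to a small
multiple of $\min(d,1)$.

\section*{\small 6. Solutions for arbitrary initial states}

We first prevent zeros of the density by a cold pressure, as in [24]. For
$\epsilon>0$, let
\[
G(\rho)=(\epsilon/\rho-1)_+^3,\qquad p_\epsilon=\rho G_\rho-G,\qquad
\Sigma=\Pi+p_\epsilon-2D\rho V' .
\]
The function $G$ is convex, and $|p_\epsilon|\le C(1+G)$ uniformly in $\epsilon$.
The \emph{regularized system} is \eqref{sys} with $\Pi+p_\epsilon$ in place of
$\Pi$. It coincides with \eqref{sys} where $\rho\ge\epsilon$. We write
$\E_\epsilon=\E+\int G$.

A function $w$ with zero mean determines a unique normalized positive density. For
the vector $Z=(w,V)$, the regularized system becomes
\begin{equation}\label{Z}
\D_tZ=\mathsf BZ''+\mathsf N(Z),\qquad
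\mathsf B=\begin{pmatrix}0&-1\\1/4&2D\end{pmatrix},
\end{equation}
\[
\mathsf N(Z)=\begin{pmatrix}-(wV)'\\[1mm]
-VV'+2DwV'+\frac14ww'-(p+p_\epsilon)'/\rho-U'\end{pmatrix}.
\]
The first component of \eqref{Z} implies the continuity equation. Indeed, it says
that $\D_t\ln\rho+V'+wV$ is independent of $q$, and multiplication by $\rho$ and
integration show that this constant is zero.

The matrix $\mathsf B$ has a positive trace and a positive determinant. Its
eigenvalues therefore have positive real parts, and $\mathsf B\D_q^2$ generates an
analytic semigroup. There is also a symmetric positive definite matrix $\mathsf S$
such that $\mathsf{SB}+\mathsf B^{\rm T}\mathsf S$ is twice the identity. By
Lemma~2, the map $\mathsf N:H^1\to L^2$ is locally Lipschitz and bounded on bounded
sets. We apply the local existence and continuation theorems for semilinear
parabolic equations [26, Sec.~3.3]. For smooth positive data, they give a solution
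that is continuous in $H^1$ and, for $t>0$, continuous in $H^2$ and continuously
differentiable in $L^2$. It can be continued as long as its $H^1$ norm stays
bounded.

\medskip
\noindent\textbf{A priori estimates.} From $dF=-A$ and \eqref{force}, we obtain
\begin{equation}\label{energy}
\frac{d\E_\epsilon}{dt}=-2D\int\rho V'^2 .
\end{equation}
The second identity is of the Bresch--Desjardins type [24], [25]. It concerns the
cross term $-D^{-1}\int\rho uv=\int\rho w(V+Dw)$. Using
$\rho\,dw/dt=-(\rho V')'$ and $\rho\,dV/dt=-\Sigma'-\rho U'$, we find
\begin{equation}\label{BD}
\frac d{dt}\int\rho w(V+Dw)
=\int\rho V'^2-I[\rho]-\int G_{\rho\rho}\,\rho'^2-\int\rho'U' .
\end{equation}
Suppose that $\E_\epsilon(0)\le\bar\E$. Then \eqref{Fb} and \eqref{energy} give
\begin{equation}\label{b1}
\sup_t\Bigl(\|R\|_{H^1}+\|RV\|+\int p+\int G\Bigr)
+\int_0^\infty\!\!\int\rho V'^2\le C .
\end{equation}
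In particular, the cross term and $\int\rho'U'$ are bounded. We integrate
\eqref{BD} over a unit time interval and apply \eqref{key} and \eqref{R2}. This
gives
\begin{equation}\label{b2}
\int_{t_0}^{t_0+1}\!\!\int\Bigl(\rho w'^2+R''^2+\frac{p^2}\rho
+\frac{\Pi^2}\rho\Bigr)\le C .
\end{equation}
The constants depend on $\bar\E$, $T$, $D$, and $U$, but not on $\epsilon$ or
$t_0$.

For fixed $\epsilon$, estimate \eqref{b1} bounds $\|1/\rho\|$. Since
$\rho^{-1/2}\le1+\|R'\|\,\|1/\rho\|$, the density is bounded below, and hence
$\|Z\|\le C$. Lemma~2 and interpolation then give
\[
\|\mathsf N(Z)\|\le C(1+\|Z\|_{L^\infty}\|Z'\|)\le C(1+\|Z''\|^{3/4}).
\]
For $X=\int Z'\cdot\mathsf SZ'$, it follows that
\begin{equation}\label{X}
\frac{dX}{dt}+\|Z''\|^2\le C,\qquad X^2\le C\|Z''\|^2 .
\end{equation}
The regularized solution is therefore global. On an interval where
$\rho\ge\delta\ge\epsilon$, the constants in \eqref{X} depend on $\delta$ and not
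on $\epsilon$.

\medskip
\noindent\textbf{Removal of the regularization.} We choose smooth normalized
$R_{0n}>0$ and smooth $V_{0n}$ such that $R_{0n}\to R_0$ in $H^1$ and
$R_{0n}V_{0n}\to R_0V_0$ in $L^2$. If $U$ is constant, we subtract from $V_{0n}$
its mean momentum, which tends to zero. We take $\epsilon_n\to0$ with
$\epsilon_n\le\min\rho_{0n}$. The initial energies converge to $\E(0)$ by Lemma~1.
All limits below are taken along a subsequence and on bounded time intervals.

The densities are bounded in $L^\infty H^1$, and their time derivatives are
bounded in $L^\infty H^{-1}$. Hence $\rho_n\to\rho$ uniformly. Interpolation with
\eqref{b2} gives $R_n\to R$ in $L^2H^1$, and thus in $H^1$ for almost every $t$. By
Lemma~1 and dominated convergence, $p_n\to p[\rho]$ in $L^1L^1$. It follows from
\eqref{Pi} that $\Pi_n\to\Pi[\rho]$ weakly in $L^1L^1$.

For the momentum $J_n=\rho_nV_n$, we have
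$J_n'=R_n(R_nV_n')+2R_n'(R_nV_n)$. Since $\|R_n'\|_{L^\infty}\le\|R_n''\|$, the
functions $J_n$ are bounded in $L^2H^1$. The momentum equation bounds $\D_tJ_n$ in
$L^2H^{-2}$. By the Aubin--Lions lemma and the Arzel\`a--Ascoli theorem,
$J_n\to J$ strongly in $L^2L^2$ and weakly in $L^2$ for every $t$, and $J$ is
weakly continuous. The bound on $\|R_nV_n\|$ implies that $J=0$ where $\rho=0$.

We define $V=J/\rho$ on $\Oo$. On compact subsets of $\Oo$, the cold pressure
vanishes for large $n$. On such subsets,
\begin{equation}\label{conv}
\begin{aligned}
&V_n\to V,\quad w_n\to w&&\text{strongly in }L^2,\\
&V_n'\to V',\quad\Sigma_n\to\Sigma=\Pi[\rho]-2D\rho V'&&\text{weakly in }L^2 .
\end{aligned}
\end{equation}
The continuity equation passes to the limit. Lower semicontinuity gives the energy
inequality and the required integrability, including
$\Sigma/R\in L^2_{\rm loc}L^2$.

It remains to show that no momentum is created on the zero set. We use a
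truncation, in the spirit of [15], [16], but we need to truncate only the density.
Let $\zeta(\rho)$ be a smooth function with values in $[0,1]$ that equals $0$ for
$\rho\le\eta$ and $1$ for $\rho\ge2\eta$, with $|\rho\zeta_\rho|\le C$. The
regularized solutions satisfy
\begin{equation}\label{cut}
\D_t(\zeta\rho V)+\bigl(\zeta(\rho V^2+\Sigma)\bigr)'+\zeta\rho U'
=\rho\zeta_\rho\,(w\Sigma-\rho VV').
\end{equation}
For fixed $\eta$, convergence \eqref{conv} lets us pass to the limit in every term
of the weak form of \eqref{cut}, including the initial term. In the limit, the
right-hand side is bounded in absolute value by
\[
C\,\mathbf 1_{\{\eta\le\rho\le2\eta\}}
\bigl(2|R'|\,|\Sigma/R|+|RV|\,|RV'|\bigr).
\]
This tends to zero in $L^1L^1$ as $\eta\to0$. All the terms on the left vanish
almost everywhere outside $\Oo$, even without the factor $\zeta$. Dominated
convergence therefore gives the second equation in \eqref{sys}. Assertion~1 is
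proved.

\medskip
\noindent\textbf{Uniqueness.} Suppose that two weak solutions have positive
densities on $[0,t_1]$. Their vectors $Z_1$ and $Z_2$ belong to
$L^\infty L^2\cap L^2H^1$ and satisfy \eqref{Z} with $p_\epsilon=0$. Their time
derivatives thus belong to $L^2H^{-1}$, and they are continuous in $L^2$. The two
density trajectories form a compact subset of $\R_+$. By Lemma~2, the map
$w\mapsto p'/\rho$ is Lipschitz in $L^2$ on this subset. For
$\tilde Z=Z_1-Z_2$, we obtain
\[
\frac d{dt}\int\tilde Z\cdot\mathsf S\tilde Z+2\|\tilde Z'\|^2
\le C\int|\tilde Z|\bigl(|\tilde Z||Z_1'|+|Z_2||\tilde Z'|\bigr)
+C\|\tilde Z\|^2 .
\]
The right-hand side is at most
$\|\tilde Z'\|^2+C(1+\|Z_1\|_{H^1}^2+\|Z_2\|_{H^1}^2)\|\tilde Z\|^2$. Gronwall's
inequality gives $\tilde Z=0$. Since both densities are continuous, it suffices to
assume that one of them is positive.

If $\rho(z)=0$, then the occupied eigenfunctions of $\gamma[\rho]$ vanish at $z$.
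The Gibbs principle gives $\F[\rho]\ge\Omega_z$, with equality for the Dirichlet
Gibbs state. Thus $\F_c$ is the infimum of $\F$ over the densities that have a
zero. By \eqref{dist}, $\F_c>\F_*$. If $\E(0)<\F_c$, the energy inequality excludes
zeros at all times. Assertion~3 is proved.

\section*{\small 7. Disappearance of zeros and approach to thermal equilibrium}

We first show that a zero of the density cannot survive without dissipation. For
classical one-dimensional fluids, the disappearance of empty regions in a finite
time was proved in [27]. Our argument uses only the sign of the thermal pressure
and estimates \eqref{b1} and \eqref{b2}.

\medskip
\noindent\textbf{Lemma 4.} \emph{For every $\bar\E$, there is $\delta>0$ with the
following property. If a regularized solution satisfies $\E_\epsilon\le\bar\E$,
$\epsilon\le\delta$, and $\int_{t_0}^{t_0+1}\!\int\rho V'^2\le\delta$, then
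$\rho\ge\delta$ on $[t_0,t_0+1]$.}

\medskip
\noindent\emph{Proof.} Suppose the contrary. After a shift of time, we have a
sequence of solutions on $[0,1]$ for which $\epsilon_n$, the dissipation, and
$\min\rho_n$ tend to zero. We pass to the mass coordinate $y$, defined by
$dy=\rho\,dq-\rho V\,dt$. It ranges over a ring of unit length. In the variables
$(y,t)$,
\begin{equation}\label{lag}
\D_t\rho=-\rho^2V_y,\qquad \D_tV+\Sigma_y=-U',\qquad
\Pi=p-\tfrac14\rho^2\rho_{yy}.
\end{equation}
Here $\int dy/\rho=1$. By \eqref{b1}, the functions $\rho_n$, $\rho_{n,y}$, and
$V_n$ are bounded in $L^\infty L^2_y$. By \eqref{b2}, $\rho_n\rho_{n,yy}$ and
$\Pi_n/\rho_n$ are bounded in $L^2L^2_y$. By assumption, $\rho_nV_{n,y}\to0$ in
$L^2L^2_y$.

Hence $\D_t\rho_n\to0$ in $L^2L^2_y$, and a subsequence of $\rho_n$ converges
uniformly to a time-independent function $\varrho(y)\in H^1$. This function has a
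zero, and Fatou's lemma gives
\begin{equation}\label{length}
\int\frac{dy}{\varrho}\le1 .
\end{equation}
After a shift of $y$, there is an interval $(0,l)$ on which $\varrho>0$, with
$\varrho(0)=\varrho(l)=0$. On its compact subintervals, the cold pressure vanishes
for large $n$, the viscous stress tends to zero, and $V_{n,y}\to0$. The weak limit
of $V_n$ on $(0,l)$ is therefore a square-integrable function $V(t)$ of time alone.

We take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int_0^1\chi\,dt=1$. Let
$\sigma(y)$ be a local weak limit of $\int_0^1\chi\Sigma_n\,dt$ on $(0,l)$. The
second equation in \eqref{lag} gives
\[
|\sigma_y|\le C_1:=\Bigl|\int_0^1\chi_tV\,dt\Bigr|+\|U'\|_{L^\infty}.
\]
We also have $\int_0^l\sigma^2\varrho^{-2}dy<\infty$ and
$\varrho^2\le y\int\varrho_y^2\,dy$. These facts force $\sigma(0+)=0$, so that
$|\sigma|\le C_1y$. Since $p_n\ge0$, the third relation in \eqref{lag} yields
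\[
\varrho^2\varrho_{yy}\ge-4\sigma\ge-4C_1y\qquad\text{on }(0,l).
\]

We compare $\varrho$ with the function
$\bar\varrho=y\bigl(1+4C_1\ln(l/y)\bigr)$, which satisfies $\bar\varrho\ge y$ and
$\bar\varrho_{yy}=-4C_1/y$. On the open set where $\varrho>\bar\varrho$, we have
$\varrho_{yy}\ge-4C_1/y$. The difference $\varrho-\bar\varrho$ is thus convex on
each component of this set and vanishes at its ends. The set is therefore empty.
But then $\int_0^ldy/\varrho\ge\int_0^ldy/\bar\varrho=\infty$, which contradicts
\eqref{length}. $\square$

\medskip
The dissipation in \eqref{energy} controls neither the density nor the motion of
the fluid as a whole. We recover both by adding small cross terms to the energy, as
in the method of hypocoercivity [28].

\medskip
\noindent\textbf{Lemma 5.} \emph{Suppose that a regularized solution satisfies
$\rho\ge\delta\ge\epsilon$ and $\E\le\bar\E$ on $[t_0,t_1]$. If $U$ is constant,
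suppose also that its momentum is zero. Then
\[
\E(t)-\F_*\le Ce^{-c(t-t_0)}\bigl(\E(t_0)-\F_*\bigr)\qquad(t_0\le t\le t_1),
\]
where the constants depend only on $\delta$, $\bar\E$, $T$, $D$, and $U$.}

\medskip
\noindent\emph{Proof.} The cold pressure is absent. We put
\[
\Delta=\F[\rho]-\F_*,\qquad P=\int\rho V,\qquad \nu=\|V'\| .
\]
Then $|V-P|\le\nu$, and $d^2\le C\Delta$ by \eqref{dist}. Moreover,
\begin{equation}\label{split}
\E-\F_*=\Delta+\frac{P^2}2+\frac12\int\rho(V-P)^2,\qquad
\frac{d\E}{dt}\le-2D\delta\nu^2 .
\end{equation}

Let $\xi$ be the primitive of $\rho-\rho_*$ with zero mean. It satisfies
$\D_t\xi=P-\rho V$ and $\|\xi\|_{H^1}\le Cd$. For $K_1=\int\xi V$, formula
\eqref{force} and the momentum equation give
\begin{multline*}
\frac{dK_1}{dt}=\int(\rho-\rho_*)(U-A)+\int(P-\rho V)(V-P)\\
-\int\xi VV'-2D\int(\xi/\rho)'\rho V' .
\end{multline*}
The first integral is at least $\Delta$, because $\F$ is convex and $d\F=U-A$. The
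second is at most $C(|P|+\nu)\nu$ in absolute value, and the last two are at most
$Cd\nu$. Hence
\begin{equation}\label{K1}
\frac{dK_1}{dt}\ge\frac\Delta2-C(|P|\nu+\nu^2).
\end{equation}

If $U$ is constant, then $P=0$, and we put $K_2=0$. Otherwise, $\rho_*$ is not
constant, by the uniqueness in Lemma~2. We can then choose a smooth periodic
function $f$ with $\int\rho_*f'=1$, and we put $K_2=P\int(\rho-\rho_*)f$. Formula
\eqref{force} gives $\int\rho_*U'=0$, so $|dP/dt|=|\int\rho U'|\le Cd$. Since $P$
is bounded,
\begin{equation}\label{K2}
\begin{aligned}
\frac{dK_2}{dt}&=P\int\rho Vf'+\frac{dP}{dt}\int(\rho-\rho_*)f\\
&\ge P^2-C(P^2d+|P|\nu+d^2)\ge\frac{P^2}2-C(\Delta+\nu^2).
\end{aligned}
\end{equation}

For a sufficiently small $a>0$, it follows from \eqref{K1} and \eqref{K2} that
$K=K_1+aK_2$ satisfies $dK/dt\ge c(\Delta+P^2)-C\nu^2$. We also have
$|K|\le C(\E-\F_*)$. For a sufficiently small $b>0$, the functional
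$\mathcal L=\E-\F_*-bK$ is thus comparable to $\E-\F_*$. By \eqref{split},
\[
\frac{d\mathcal L}{dt}\le-c(\Delta+P^2+\nu^2)\le-c\mathcal L .\qquad\square
\]

We can now prove assertion~2. We use the regularized solutions of Sec.~6, with a
common energy bound $\bar\E$. By \eqref{dist}, there is $e_0>0$, depending only on
$T$ and $U$, such that
\begin{equation}\label{e0}
\E-\F_*\le e_0\quad\text{implies}\quad\rho\ge\tfrac12\min\rho_* .
\end{equation}
We take $\delta$ from Lemma~4 and decrease it so that
$\delta\le\frac12\min\rho_*$. We consider only those $n$ for which
$\epsilon_n\le\delta$. With the constants of Lemma~5, we choose an integer $\ell$
such that $Ce^{-c\ell}(\bar\E-\F_*)\le e_0$.

By \eqref{energy}, the integral of $\rho V'^2$ over all times is at most
$(\bar\E-\F_*)/2D$. Let $n_1$ be an integer greater than
$(\bar\E-\F_*)/(2D\delta)$. On at least one of the first $n_1$ consecutive time
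intervals of length $\ell$, this integral is at most $\delta$. Lemma~4 gives
$\rho\ge\delta$ on that interval. Lemma~5 then gives $\E_\epsilon\le\F_*+e_0$ at
its end.

Since $\E_\epsilon$ does not increase, \eqref{e0} applies for all $t\ge n_1\ell$.
On this half-line, we use Lemma~5 again, now with the energy bound $\F_*+e_0$ and
the density bound $\frac12\min\rho_*$. We obtain exponential decay of $\E-\F_*$ at
a rate that depends only on $T$, $D$, and $U$. Together with \eqref{dist}, this
gives \eqref{decay} uniformly in $n$.

Finally, \eqref{X} gives $dX/dt+cX^2\le C$ on the same half-line, with constants
independent of $n$. Hence $Z_n$ is bounded in
$L^\infty H^1\cap L^2_{\rm loc}H^2$ for $t\ge t_*=n_1\ell+1$. All these estimates
pass to the limit $n\to\infty$. The theorem is proved.

\section*{\small 8. Conclusions}

The idea of closing quantum hydrodynamics by a constrained minimum of the free
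energy belongs to Degond and Ringhofer [5]. The description by a drift velocity
and a temperature-dependent diffusion velocity that we started from is that of
[1]. The closest existence and relaxation result known to us for the nonlocal
closure is that of Pinaud [11]. It concerns the overdamped equation, which has no
inertia, and initial states close to equilibrium.

System \eqref{two} improves on \eqref{old} in three respects. It applies to
arbitrary density profiles and Lipschitz potentials, it includes viscosity, and its
equilibrium is the exact quantum Gibbs density at every $T>0$. For this system,
relaxation is proved for initial states of any finite free energy. In contrast to
[13]--[18], the pressure is not replaced by a local expression. This is made
possible by inequality \eqref{key}, whose constants are independent of the density
and of the potential.

We note the limits of the result. Only the pressure is exact. The viscous stress
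is a constitutive assumption, and we do not treat the nonlocal viscous terms of
[7]. The time $t_*$ comes from a compactness argument and is not explicit. For
$\E(0)\ge\F_c$, we do not decide whether zeros can arise from a positive density,
and we do not prove uniqueness in their presence. Assertion~2 then refers to the
solution constructed here. For local pressures, global strong solutions are known
for certain relations between the viscosity and $\hbar$ (see [17] and the
references there). It remains open whether this holds for \eqref{sys}, and whether
the theorem extends to the line and to higher dimensions.

\section*{\small References}

\noindent
\textbf{1.} \emph{Golubjeva O.N., Sukhanov A.D., Bar'yakhtar V.G.} Equations of
one-dimensional hydrodynamics with quantum thermal fluctuations taken into
account. arXiv:1112.1598.\\
\textbf{2.} \emph{Nelson E.} Dynamical Theories of Brownian Motion. Princeton
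Univ. Press, 1967.\\
\textbf{3.} \emph{Golubjeva O.N., Sidorov S.V.} Quantum-thermal self-diffusion as
a hydrodynamic mechanism for the fluctuation relaxation. arXiv:1404.3071.\\
\textbf{4.} \emph{Mermin N.D.} Phys. Rev. 137, A1441 (1965).\\
\textbf{5.} \emph{Degond P., Ringhofer C.} J. Stat. Phys. 112, 587 (2003).\\
\textbf{6.} \emph{Degond P., Gallego S., M\'ehats F.} Multiscale Model. Simul. 6,
246 (2007).\\
\textbf{7.} \emph{Brull S., M\'ehats F.} Z. Angew. Math. Mech. 90, 219 (2010).\\
\textbf{8.} \emph{M\'ehats F., Pinaud O.} An inverse problem in quantum
statistical physics. arXiv:1002.1453.\\
\textbf{9.} \emph{Sutter S.M., Penz M., Ruggenthaler M., van Leeuwen R.,
Giesbertz K.J.H.} $v$-Representability on a one-dimensional torus at elevated
temperatures. arXiv:2508.07784.\\
\textbf{10.} \emph{M\'ehats F., Pinaud O.} The quantum Liouville-BGK equation and
the moment problem. arXiv:1512.01504.\\
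\textbf{11.} \emph{Pinaud O.} The quantum drift-diffusion model: existence and
exponential convergence to the equilibrium. arXiv:1611.04962.\\
\textbf{12.} \emph{Matthes D., Rott E.-M.} The spatially discrete to continuous
limit in the nonlocal quantum diffusion equation. arXiv:2502.21062.\\
\textbf{13.} \emph{J\"ungel A.} SIAM J. Math. Anal. 42, 1025 (2010).\\
\textbf{14.} \emph{Antonelli P., Spirito S.} Global existence of finite energy
weak solutions of quantum Navier--Stokes equations. arXiv:1605.03510.\\
\textbf{15.} \emph{Lacroix-Violet I., Vasseur A.} J. Math. Pures Appl. 114, 191
(2018).\\
\textbf{16.} \emph{Antonelli P., Bresch D., Spirito S.} Global weak solutions of
the Navier--Stokes--Korteweg equations in one dimension. arXiv:2502.17147.\\
\textbf{17.} \emph{Gu Y., Huang X., Lei M.} Large data global strong solutions to
the quantum Navier--Stokes equations with degenerate viscosity.
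arXiv:2610.36480.\\
\textbf{18.} \emph{Bresch D., Gisclon M., Lacroix-Violet I., Vasseur A.} On the
exponential decay for compressible Navier--Stokes--Korteweg equations with a drag
term. arXiv:2004.07895.\\
\textbf{19.} \emph{Wehrl A.} Rev. Mod. Phys. 50, 221 (1978).\\
\textbf{20.} \emph{Kato T.} Perturbation Theory for Linear Operators. Springer,
1976, Chaps.~VI and VII.\\
\textbf{21.} \emph{Levy M., Perdew J.P., Sahni V.} Phys. Rev. A 30, 2745 (1984).\\
\textbf{22.} \emph{L\'eonard C.} On the convexity of the entropy along entropic
interpolations. arXiv:1310.1274.\\
\textbf{23.} \emph{Conforti G.} A second order equation for Schr\"odinger bridges
with applications to the hot gas experiment and entropic transportation cost.
arXiv:1704.04821.\\
\textbf{24.} \emph{Bresch D., Desjardins B.} Commun. Math. Phys. 238, 211 (2003);
J. Math. Pures Appl. 87, 57 (2007).\\
\textbf{25.} \emph{Bresch D., Desjardins B., Zatorska E.} J. Math. Pures Appl.
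104, 801 (2015).\\
\textbf{26.} \emph{Henry D.} Geometric Theory of Semilinear Parabolic Equations.
Lecture Notes in Math. 840, Springer, 1981.\\
\textbf{27.} \emph{Li H.-L., Li J., Xin Z.} Commun. Math. Phys. 281, 401 (2008).\\
\textbf{28.} \emph{Villani C.} Hypocoercivity. Mem. Amer. Math. Soc. 202, no.~950
(2009).

\end{document}
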